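\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Error terms for large circles on translation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

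\begin{abstract}
A circle of radius $R$ on a translation surface of genus at least two has length asymptotic to $Ce^{hR}$. We show that on every surface the relative error decays faster than any power of $R$, and that on almost every surface it is $O(\exp(-c(\log R)^3))$. The second bound is optimal apart from the value of $c$, and it fails for square-tiled surfaces. The same upper bounds hold for the distribution of circles and for the number of closed geodesics.
\end{abstract}

\section{Introduction}

On a closed hyperbolic surface a circle of radius $R$ has length $2\pi\sinh R$, which is $\pi e^R$ up to an exponentially small relative error. By work of Huber \cite{huber}, closed geodesics can also be counted with an exponentially small relative error. Our aim is to find what replaces these error terms when all of the curvature is concentrated at cone points.

Let $X$ be a translation surface of genus at least two and let $x\in X$. The circle $\cC(x,R)$ is the curve traced out by the endpoints of the geodesics of length $R$ starting at $x$. We write $\ell(\cC(x,R))$ for its length, counted with multiplicity, and $\mu_R$ for its normalized arc length measure. Colognese and Pollicott \cite{cp2}, building on \cite{cp1}, proved that
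\[
E(R):=\frac{\ell(\cC(x,R))}{C(x)e^{hR}}-1\longrightarrow 0\quad\hbox{as }R\to\infty,
\]
where $h>0$ is the entropy of $X$ and $C(x)>0$. They also proved that $\mu_R$ converges to a probability measure $\mu$ equivalent to the area. Finally, let $\pi(R)$ be the number of oriented primitive closed geodesics of length at most $R$ which meet a singularity. They showed that $\pi(R)\sim e^{hR}/hR$, a formula announced by Eskin and Rafi (see also Ricks \cite{ricks}). We will give error terms for all three results.

\begin{definition}
We say that $X$ has \emph{error rate} $\cE(R)$ if, for every $x\in X$ and every Lipschitz function $\varphi$ on $X$, as $R\to\infty$,
\begin{gather*}
E(R)=O(\cE(R)),\qquad \int\varphi\,d\mu_R=\int\varphi\,d\mu+O\big(\|\varphi\|_{\rm Lip}\,\cE(R)\big),\\
\pi(R)={\rm Li}(e^{hR})\big(1+O(\cE(R))\big).
\end{gather*}
Here ${\rm Li}(y)=\int_2^y du/\log u$, and the implied constants depend only on $X$, $x$ and $\cE$.
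\end{definition}

It is remarked in \cite[\S7]{cp2} that one could obtain a relative error $O(R^{-\beta})$ for $\pi(R)$, for some $\beta>0$, provided that the lengths of two closed geodesics have a Diophantine ratio. Hypotheses of this kind appear in the work of Dolgopyat \cite{dolgopyat} and Pollicott and Sharp \cite{ps} on hyperbolic flows, and in that of Lapidus and van Frankenhuijsen \cite{lvf} on self-similar flows. We know of no earlier error term which is valid for all translation surfaces. Our first result needs no hypothesis and gives every exponent.

\begin{thmA}[Error term for every surface]
Every translation surface of genus at least two has error rate $R^{-\beta}$, for every $\beta>0$.
\end{thmA}

For typical surfaces we can say much more. Let $g_\tau={\rm diag}(e^\tau,e^{-\tau})$ denote the Teichm\"uller flow.

\begin{thmB}[Error term for almost every surface]
Let $X$ be any translation surface of genus at least two. For Lebesgue almost every $\tau\in\R$ there is $c>0$ such that $g_\tau X$ has error rate $\exp(-c(\log R)^3)$.
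\end{thmB}

By Fubini's theorem, this rate holds almost everywhere with respect to any $g_\tau$-invariant probability measure on a stratum, and in particular for the Masur--Veech measure.

It was observed in \cite[\S7]{cp2} that there can be no exponentially small error for $\pi(R)$ (see also \cite{cantp}). The next result shows that the cube of the logarithm is the exact answer for circles.

\begin{thmC}[Lower bound for the error]
For every $X$ and $x$ there is $C>0$ such that, for all large $R$,
\[
\max_{R\le u\le R+1}|E(u)|\ge\exp\big(-C(\log R)^3\big).
\]
If $X$ is square-tiled and $x$ is a singularity, then the right hand side can be replaced by $\exp\big(-C(\log R)^3/\sqrt{\log\log R}\big)$.
\end{thmC}

Thus on almost every surface
\[
-\log\max_{R\le u\le R+1}|E(u)|\asymp(\log R)^3,
\]
and the words ``almost every'' in Theorem B cannot be replaced by ``every''.

As in \cite{cp1,cp2}, we work with complex functions built from saddle connection paths. They reduce the problem to the following question: for which $t$ can all of the numbers $t\ell(s)$, with $s$ a saddle connection of length at most $L$, lie within $e^{-L}$ of integers? Cantrell and Pollicott \cite{cantp} showed that the lengths $\ell(s)$ span an infinite dimensional space over $\mathbb Q$, and Chaika and Robertson \cite{cr} showed that they are typically uniformly distributed modulo one. We need estimates which are uniform in $t$, and these take up most of the paper.

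In \S2 we fix notation and recall the geometric facts we use. In \S3 we reduce the upper bounds to the question above. Theorems A, B and C are proved in \S4, \S5 and \S6, respectively, and \S7 lists some questions which remain open.

\section{Saddle connections and circles}

Let $\Sigma$ be the set of singularities of $X$. The cone angle at $y\in\Sigma$ is $2\pi(k(y)+1)$ with $k(y)\ge1$, and we put $k(y)=0$ at other points. Let $\cS$ be the set of oriented saddle connections, and write $\ell(s)$ for the length of $s\in\cS$ and $\bar s$ for its reverse. Two segments meeting at a singularity form a geodesic when both angles between them are at least $\pi$. A \emph{path} is a word $p=s_1\cdots s_n$ in $\cS$ which forms a geodesic, and it is \emph{closed} if $s_ns_1$ is also a path.

Let $\cS_x$ be the set of straight segments from $x$ to a singularity with no singularity in their interior. Let $\cP(x)$ be the set of geodesics $p=s_1\cdots s_n$ with $s_1\in\cS_x$ and $s_2,\dots,s_n\in\cS$. We write $\ell(p)$ for the length of $p$ and $t(p)\in\Sigma$ for its endpoint. We will use the following known results.

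\begin{lemma}\label{facts}
\begin{enumerate}
\item The number of $s\in\cS\cup\cS_x$ with $\ell(s)\le L$ is $O(L^2)$.
\item The surface $X$ contains a flat cylinder with a singularity on each boundary component.
\item For any $s,s'\in\cS$, some path begins with $s$ and ends with $s'$.
\item The entropy $h\in(0,\infty)$ is the abscissa of convergence of $\sum_pe^{-z\ell(p)}$, summed over all paths.
\end{enumerate}
\end{lemma}

Parts 1 and 2 are due to Masur \cite{masur90,masur86}. (If $x\notin\Sigma$, apply his bound to a double cover branched over $x$ and one singularity.) Part 3 is due to Dankwart; for parts 3 and 4 see \cite{cp1}.

We also note that the directions of saddle connections are dense in the circle of directions at each singularity. Otherwise $X$ would contain an immersed infinite Euclidean sector, and hence points arbitrarily far from $\Sigma$.

Let $\Theta$ be the union of the circles of directions at the singularities, and let $\Theta_x$ be the circle of directions at $x$. For all but countably many directions $\theta$, the straight ray $\gamma_\theta(r)$, $r>0$, avoids $\Sigma$. We write $p\to\theta$ if $p$ followed by $\gamma_\theta$ is a geodesic. Sorting the radii of the circle by the last singularity they visit gives
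\begin{equation}\label{circle}
\int_{\cC(x,R)}\varphi\,d\ell=R\int_{\Theta_x}\varphi(\gamma_\theta(R))\,d\theta+\int_\Theta\sum_{\substack{p\in\cP(x),\ p\to\theta\\ \ell(p)\le R}}(R-\ell(p))\,\varphi\big(\gamma_\theta(R-\ell(p))\big)\,d\theta .
\end{equation}
For $\varphi=1$ this is the formula of \cite[Lemma 3.1]{cp2}:
\begin{equation}\label{length}
\ell(\cC(x,R))=2\pi(k(x)+1)R+\sum_{p\in\cP(x),\ \ell(p)\le R}2\pi k(t(p))(R-\ell(p)).
\end{equation}

The following quantity measures how far the lengths are from lying in $t^{-1}\Z$.

\begin{definition}
Writing $\|\cdot\|$ for the distance to the nearest integer, we put
\[
\Delta(t)=\Delta_X(t)=\sup_{s\in\cS}e^{-\ell(s)}\|t\ell(s)\|\qquad(t\in\R).
\]
\end{definition}

\section{From lengths to error terms}

In this section we prove the following reduction.

\begin{prop}\label{reduction}
\begin{enumerate}
\item Suppose that for each $\epsilon>0$ we have $\Delta(t)\ge t^{-\epsilon}$ for all large $t$. Then $X$ has error rate $R^{-\beta}$ for every $\beta>0$.
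\item Suppose that for some $C$ we have $\Delta(t)\ge\exp(-C(\log t)^{1/3})$ for all large $t$. Then $X$ has error rate $\exp(-c(\log R)^3)$ for some $c>0$.
\end{enumerate}
\end{prop}

\subsection{First return loops}

We use the classical renewal decomposition to work with a single Dirichlet series. Fix $s_0\in\cS$. A \emph{first return loop} is a closed path which begins with $s_0$ and contains it only once. Let
\[
\Phi(z)=\sum_ce^{-z\ell(c)},
\]
where $c$ runs over the first return loops.

\begin{lemma}\label{gap}
There is $0<h'<h$ such that the sum of $e^{-h'\ell(p)}$ over the paths avoiding $s_0$ converges. In particular $\Phi$ converges for $\Re z\ge h'$. Moreover, $\Phi(h)=1$.
\end{lemma}

\begin{proof}
For $\sigma>0$ let $v(s)=e^{-\sigma\ell(s)/2}$. As in \cite{cantrell}, let $A_\sigma(s,s')=v(s)v(s')$ if $ss'$ is a path, and $0$ otherwise. This is a Hilbert--Schmidt operator on $\ell^2(\cS)$ which depends continuously on $\sigma$, so its spectral radius is continuous too. The sum of $e^{-\sigma\ell(p)}$ over paths with $n+1$ letters is $\langle v,A_\sigma^nv\rangle$, and $\|A_\sigma^{n+2}\|\le\langle v,v\rangle\langle v,A_\sigma^nv\rangle$. Hence the sum over all paths converges exactly when the spectral radius is less than $1$. It follows that $A_h$ has spectral radius $1$. By the Krein--Rutman theorem and Lemma \ref{facts}(3), there is a strictly positive $w$ with $A_h^*w=w$.

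Let $A'_\sigma$ be obtained by replacing the row and column of $s_0$ by zeros. If $A'_h$ had spectral radius $1$, there would be a non-zero $u\ge0$ with $A'_hu=u$. Then $A_hu-u$ would be non-negative and orthogonal to $w$, so $A_hu=u$. Irreducibility would make $u$ strictly positive, whereas $u(s_0)=0$. So $A'_h$ has spectral radius less than $1$, and so does $A'_{h'}$ for some $h'<h$. This proves the first claim.

Now cut a path at each occurrence of $s_0$. For $\sigma\ge h'$, this shows that the sum over all paths converges exactly when $\sum_n\Phi(\sigma)^n$ does. Therefore $\Phi(h)=1$.
\end{proof}

The next lemma is a quantitative form of the argument used in \cite{cp1} to show that the length spectrum is not arithmetic.

\begin{lemma}\label{line}
There is $c_1>0$ such that $|1-\Phi(h+i\pi t)|\ge c_1\Delta(t)^{2h+2}$ for all $t\in\R$.
\end{lemma}

\begin{proof}
Fix a finite set of saddle connections whose directions are $\pi/10$-dense at every singularity, and let $s\in\cS$. Since cone angles are at least $4\pi$, this set contains $a$ and $b$, starting at the endpoint of $s$, such that the initial directions of $\bar s,a,b$ are pairwise at least $\pi$ apart. By Lemma \ref{facts}(3) there is a path $c=a\cdots s_0\cdots\bar b$, which we can take from a fixed finite list. Then $c$ is closed and $sc\bar s$ is a path. Choose $c'$ in the same way for $\bar s$. Then $sc\bar sc'$ is closed, and
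\[
2\ell(s)=\ell(sc\bar sc')-\ell(c)-\ell(c').
\]
After a cyclic permutation, each of these three closed paths splits into boundedly many first return loops, each of length at most $2\ell(s)+O(1)$.

Let $\delta^2=\Re(1-\Phi(h+i\pi t))=\sum_ce^{-h\ell(c)}(1-\cos\pi t\ell(c))$. Every first return loop satisfies $\|t\ell(c)/2\|\le\delta e^{h\ell(c)/2}$. Hence $\|t\ell(s)\|\ll\delta e^{h\ell(s)}$, and so $\delta\gg(e^{-\ell(s)}\|t\ell(s)\|)^{h+1}$, uniformly in $s$.
\end{proof}

\subsection{Proof of Proposition \ref{reduction}}

We consider two kinds of non-decreasing function $\cN(R)$. The first counts those $p\in\cP(x)$ with $\ell(p)\le R$ whose last segment lies in a given subset of $\cS\cup\cS_x$. The second is $\sum_{m\ell(q)\le R}\ell(q)$, summed over $m\ge1$ and the closed geodesics $q$ counted by $\pi$. In both cases
\begin{equation}\label{eta}
\eta(z):=\int_0^\infty e^{-zR}\,d\cN(R)=\eta_0(z)+\frac{\eta_1(z)}{1-\Phi(z)},
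\end{equation}
where $\eta_0,\eta_1$ are analytic and bounded on $\Re z>(h+h')/2$, uniformly in the chosen subset. In the first case this follows from Lemma \ref{gap} by cutting at the occurrences of $s_0$, and $\eta_1(h)>0$ if the subset meets $\cS$. In the second case the sum of $e^{-zm\ell(q)}/m$ over $m$ and those $q$ which contain $s_0$ is $\sum_n\Phi(z)^n/n$. Differentiating gives \eqref{eta} with $\eta_1=-\Phi'$. Let $\kappa=-\eta_1(h)/\Phi'(h)$ be the residue of $\eta$ at $h$.

The function $\Delta$ is even and continuous, and $\Delta(nt)\le n\Delta(t)$ for $n\in\mathbb N$. So either hypothesis implies that $\Delta(t)>0$ for all $t\neq0$. Put $T=R^{3\beta}$ with $\beta\ge1$ in case 1, and $T=\exp(c(\log R)^3)$ with $c$ small in case 2. For large $R$, Lemma \ref{line} gives
\[
|1-\Phi(h+it)|\ge R^{-1/2}\quad\hbox{for }1\le|t|\le T.
\]
Moreover $\Phi'$ is bounded, and the only zero of $1-\Phi$ on $\Re z=h$ is the simple zero at $h$. So for a small constant $c_2>0$, the only possible pole of $\eta$ in the rectangle
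\[
h-c_2R^{-1/2}\le\Re z\le h+1/R,\qquad|\Im z|\le T
\]
is $h$, and $\eta=O(R)$ on its boundary. The bound $\eta=O(R)$ holds on the whole line $\Re z=h+1/R$, since there $|1-\Phi(z)|\ge1-\Phi(h+1/R)$. Moving the contour across the rectangle, we find that for $|u-R|\le1$,
\[
\int_0^u\cN(r)\,dr=\frac1{2\pi i}\int_{\Re z=h+1/R}\eta(z)\frac{e^{zu}}{z^2}\,dz=\frac{\kappa}{h^2}e^{hu}+O\big(e^{hR}R/T\big).
\]
Since $\cN$ is monotone, $\cN(R)$ lies between the backward and forward difference quotients of the left hand side with step $\sqrt{R/T}$. This gives
\begin{equation}\label{count}
\cN(R)=\frac\kappa he^{hR}+O\big(e^{hR}T^{-1/3}\big).
\end{equation}

For closed geodesics $\kappa=1$, and the terms with $m\ge2$ contribute $O(Re^{hR/2})$. Partial summation gives the estimate for $\pi(R)$.

For circles, let $\cN_\theta$ count the $p$ with $p\to\theta$, and let $\kappa_\theta>0$ be the corresponding residue. Put $\psi_\theta(r)=r\varphi(\gamma_\theta(r))$, so that $\psi_\theta(0)=0$ and $|\psi'_\theta(r)|\le(1+r)\|\varphi\|_{\rm Lip}$. The sum in \eqref{circle} equals $\int_0^R\psi'_\theta(r)\cN_\theta(R-r)\,dr$. We use \eqref{count} for $r\le R/2$; the remaining range contributes $O(Re^{hR/2}\|\varphi\|_{\rm Lip})$. Hence
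\[
e^{-hR}\int_{\cC(x,R)}\varphi\,d\ell=\int_\Theta\kappa_\theta\int_0^\infty re^{-hr}\varphi(\gamma_\theta(r))\,dr\,d\theta+O\big(\|\varphi\|_{\rm Lip}\,\cE(R)\big),
\]
where $\cE$ is the claimed rate (with a smaller $c$ in case 2). Taking $\varphi=1$ gives the estimate for $E(R)$, and dividing gives the estimate for $\mu_R$. \qed

\section{Proof of Theorem A}

Take a cylinder as in Lemma \ref{facts}(2), with circumference $w$. The saddle connections which cross it between two fixed singular points of its boundary have lengths $wf(n)$, $n\ge0$, where
\[
f(z)=\sqrt{(z+a)^2+b^2},\qquad0\le a<1,\quad b>0.
\]
We use the branch of $f$ which is analytic off the segment $[-a-ib,-a+ib]$ and asymptotic to $z$.

\begin{prop}\label{every}
Let $A\ge1$. If the integer $L$ is sufficiently large and $1\le t\le e^{AL}$, then $\|tf(n)\|>e^{-L}$ for some integer $n\in[L,3L]$.
\end{prop}

Taking $L=\lceil A^{-1}\log t\rceil$ gives $\Delta(t/w)\ge t^{-(4w+2)/A}$ for large $t$. Since $A$ is arbitrary, Theorem A then follows from Proposition \ref{reduction}.

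We prove Proposition \ref{every} by contradiction. Suppose that for infinitely many $L$ there are $t\in[1,e^{AL}]$ and integers $p(n)$ with
\begin{equation}\label{near}
|tf(n)-p(n)|\le e^{-L}\qquad(L\le n\le3L).
\end{equation}
We will show that $p$ satisfies many linear recurrences, all of them consequences of a single one. This forces $f$ to satisfy them approximately in a region much closer to its branch points, which a contour integral shows to be impossible.

Throughout this section $L$ is large, $K=L/\log L$, and implied constants are independent of $L$.

\subsection{Recurrences}

Let $S$ be the shift, $(Sg)(z)=g(z+1)$, and let $\mathcal D$ be the ring of operators $\cL=\sum_{j\ge0}P_j(z)S^j$ with finitely many non-zero coefficients $P_j\in\R(z)$. The \emph{support} of $\cL$ is $\{j:P_j\ne0\}$, and its \emph{order} is the largest element of the support. We put $|\cL|(z)=\max_j|P_j(z)|$. If the $P_j$ are polynomials, the \emph{degree} of $\cL$ is the largest of their degrees.

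\begin{definition}
A \emph{relation} is an operator $\cL$ of order at most $L$, with polynomial coefficients, such that $(\cL p)(n)=0$ for all integers $n\in[L,2L]$.
\end{definition}

Relations are supplied by a determinant argument, in the spirit of \cite{bp}.

\begin{lemma}\label{codim}
Fix $0<\epsilon\le1/2$, and let $J\le L^{1-\epsilon}$ and $D=O(K)$. Among the operators of order at most $J$ and degree less than $D$, the relations have codimension at most $C_A(D+K/\epsilon)$, where $C_A$ depends only on $A$.
\end{lemma}

\begin{proof}
The codimension is the rank $d$ of the integer vectors
\[
\Big(\tbinom ni\,p(n+j)\Big)_{L\le n\le2L},\qquad0\le i<D,\quad0\le j\le J.
\]
Here $\binom ni\le e^{o(L)}$. The Laurent series of $f(z+j)$ at infinity converges for $|z|\ge2L^{1-\epsilon}$. Truncate it after the term in $z^{-m}$, where $m=\lceil(A+2)K/\epsilon\rceil$. For $|z|\ge L$ the error is $O(L(2L^{-\epsilon})^m)\le e^{-(A+1)L}$.

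Let $Y$ be the span of the vectors $(n^i)_n$ with $-m\le i\le D$, so that $\dim Y\le d_0:=D+m+1$. By \eqref{near}, each of our vectors is the sum of a vector in $Y$ of norm at most $e^{(A+1)L}$ and a vector of norm at most $e^{-L/2}$. Suppose $d>d_0$, and expand the exterior product of $d$ independent ones. It is a non-zero integer vector, so
\[
1\le2^d\,e^{(A+1)Ld_0}\,e^{-(d-d_0)L/2}.
\]
Hence $d\le(2A+4)d_0$.
\end{proof}

Taking $\epsilon=1/2$ and $D=\lceil K\rceil$, we see that there are non-zero relations of bounded order and degree $O(K)$. Let $r$ be the least integer such that, for some constant $B>0$ and infinitely many of our $L$, there is a non-zero relation $\cL_1$ of order $r$ and degree at most $BK$. We keep only these $L$, and put
\[
\epsilon=\frac1{4B+12},\qquad D=\lceil(B+2)K\rceil,\qquad\cI=\mathcal D\cL_1.
\]
Let $\rho$ be the largest power of $2$ not exceeding $L^{1-\epsilon}$. Let $d$ be the codimension in Lemma \ref{codim} for this $D$ and $J=\rho$, so that $d=O(K)$.

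\begin{lemma}\label{ideal}
\begin{enumerate}
\item Every relation of order at most $\rho$ and degree less than $D$ lies in $\cI$.
\item If $\cI$ has a non-zero element with support in $U\subset\{0,\dots,\rho\}$, then it has one with support in $U$, polynomial coefficients and degree at most $d$.
\end{enumerate}
\end{lemma}

\begin{proof}
The relations of order at most $\rho$ form a submodule of full rank in $\R[z]^{\rho+1}$. Choose a basis $b_0,\dots,b_\rho$ whose degrees $\delta_i$ have the least possible sum. Its leading coefficient vectors are linearly independent, since otherwise one degree could be lowered. So the relations of degree less than $D$ have the real basis $\{z^jb_i:j+\delta_i<D\}$, and therefore $d=\sum_i\min(\delta_i,D)$. Let $V$ be the $\R(z)$-span of those $b_i$ with $\delta_i<D$.

Suppose that $V$ has a non-zero element with support in $U$. Then these $b_i$ become dependent when the coordinates in $U$ are deleted. Take a minimal dependent subfamily. By Cramer's rule there is a dependence in which the coefficient of each $b_i$ is, up to sign, a minor formed from the others. The corresponding combination of the $b_i$ is a non-zero relation in $V$, with support in $U$ and degree at most $\sum_{\delta_i<D}\delta_i\le d$.

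It remains to show that $V$ is the set of elements of $\cI$ of order at most $\rho$. For $j\le\rho-r$, the sequence $S^j\cL_1p$ vanishes at all but at most $j$ of the integers in $[L,2L]$. Multiplying by a polynomial of degree $j\le K$ turns $S^j\cL_1$ into a relation of degree less than $D$. Thus $S^j\cL_1\in V$. If these operators did not span $V$, division by $\cL_1$ would give a non-zero element of $V$ of order less than $r$. By the previous paragraph there would be a non-zero relation of order less than $r$ and degree at most $d=O(K)$. By the choice of $r$, this happens for only finitely many $L$.
\end{proof}

\subsection{Two estimates for operators}

The first estimate is a version of Gauss's lemma for operators whose coefficients vary slowly.

\begin{lemma}\label{gauss}
Let $\cL=\sum_{i=0}^NP_iS^{i\sigma}$ and $\cU=\sum_{j=0}^NU_jS^{j\sigma}$, where the $P_i$ are polynomials. Suppose that $z$ is not a pole of any $U_j$, that $W\ge1$, and that
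\[
W^{-1}|P_i(z)|\le|P_i(z+j\sigma)|\le W|P_i(z)|\qquad(0\le i,j\le N).
\]
Then $|\cU|(z)\,|\cL|(z)\le(2W)^{C}|\cU\cL|(z)$, where $C$ depends only on $N$.
\end{lemma}

\begin{proof}
Let $Q=2(N+1)W^2$. Consider the values $\xi=Q^{2l}$ with $0\le l\le(N+1)^2$. Two non-zero numbers $|P_i(z)|\xi^i$ with different indices are within a factor less than $Q$ of each other for at most one $l$. So we can choose $\xi$ for which this never happens. Let $i_0$ maximize $|P_i(z)|\xi^i$ and let $j_0$ maximize $|U_j(z)|\xi^j$. The coefficient of $S^{(i_0+j_0)\sigma}$ in $\cU\cL$ is $\sum_{i+j=i_0+j_0}U_j(z)P_i(z+j\sigma)$. Its modulus is at least
\[
\Big(\frac1W-\frac{NW}Q\Big)|U_{j_0}(z)P_{i_0}(z)|\ge\frac{\xi^{-2N}}{2W}\,|\cU|(z)\,|\cL|(z).\qedhere
\]
\end{proof}

The second estimate uses the branch points of $f$.

\begin{lemma}\label{zero}
There is an absolute constant $0<\kappa<1$ with the following property. Fix a power of two $N$, let $L$ be large, and put $\sigma=\rho/N$. Let $\cM=\sum_{j=0}^NQ_jS^{j\sigma}$ be non-zero, of degree less than $\kappa K$, and let $y\in[\rho,2\rho]$. Then the inequality $|\cM f|\le e^{-L/2}|\cM|$ fails somewhere on the segment $[iy,\rho+iy]$.
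\end{lemma}

\begin{proof}
Suppose that it holds on the whole segment. Normalize so that the maximum of $|\cM|$ on $|z|\le10\rho$ is $1$, attained by the coefficient $Q_j$. The function $G=\cM f$ is analytic and $O(\rho)$ on
\[
\{z:|z|<10\rho,\ {\rm dist}(z,[-\rho,0])>\rho/2\}.
\]
After rescaling by $\rho$, the two-constants theorem gives an absolute constant $0<c_0<1/2$ such that $G=O(\rho e^{-c_0L})$ on $|z|=5\rho$. We take $\kappa=c_0/3$.

Put $u=z+a+j\sigma$ and $q(u)=Q_j(z)$, and consider
\[
\oint_{|z|=5\rho}G(z)\,q(-u)\,\Pi(u)\,dz,\qquad\hbox{where }\ \Pi(u)=\prod_{l=1}^N\Big(1-\frac{u^2}{l^2\sigma^2}\Big)^{\lceil K\rceil}.
\]
For $|z|\le5\rho$ we have $|q(-u)|\le1$ and $|\Pi(u)|\le e^{O(K)}$. So the integral has modulus at most $e^{-c_0L+O(K)}$.

Now shrink the contour onto the branch cuts, which have the form $u=l\sigma+iv$, $|v|\le b$, with $|l|\le N$. On a cut with $l\ne0$ we have $1-u^2/(l\sigma)^2=O(1/\sigma)$. Since $\sigma\gg L^{11/12}$, these cuts contribute $O(e^{-L/2})$. As $q$ is real, the cut with $l=0$ contributes a term of modulus
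\[
2\int_{-b}^b|q(iv)|^2\,\Pi(iv)\sqrt{b^2-v^2}\,dv,\qquad\hbox{where }\Pi(iv)\ge1.
\]
Expand $q(iv)$ in the orthonormal Chebyshev polynomials for the weight $\sqrt{b^2-v^2}$. The $n$th of these is $O((C\rho)^n)$ on $|v|\le12\rho$, and $|q|=1$ somewhere in this disc. By the Cauchy--Schwarz inequality, the last integral is at least $L^{-2\kappa K}=e^{-2c_0L/3}$. This is a contradiction.
\end{proof}

\subsection{Proof of Proposition \ref{every}}

\emph{Step 1: a chain of operators.}
Since $d=O(K)$, we can fix a power of two $N\ge2r$, independent of $L$, with $N\kappa K>d$. Put $\sigma_*=\rho/N$. Counting dimensions, there is a non-zero relation $\cM=\sum_{j=0}^NQ_jS^{j\sigma_*}$ of degree less than $\kappa K$. By Lemma \ref{ideal}(1), $\cM\in\cI$.

For $\sigma=2,4,\dots,\sigma_*$, let $\cL_\sigma$ be a non-zero element of $\cI$ of least order among those supported on multiples of $\sigma$. Its order is at most $r\sigma$, because $\mathcal D/\cI$ has dimension $r$ over $\R(z)$. By Lemma \ref{ideal}(2) we may take it to have polynomial coefficients and degree at most $d$. By Euclidean division, in the list
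\begin{equation}\label{chain}
\cL_1,\ \cL_2,\ \cL_4,\ \dots,\ \cL_{\sigma_*},\ \cM
\end{equation}
the operator following $\cL_\sigma$ has the form $\cU\cL_\sigma$ with $\cU=\sum_{j=0}^NU_jS^{j\sigma}$. The poles of the $U_j$ are real translates of zeros of the leading coefficient of $\cL_\sigma$.

\medskip\noindent
\emph{Step 2: a good horizontal line.}
Let $\zeta$ run over the $O(K)$ zeros, with multiplicity, of the non-zero coefficients of $\cL_\sigma$, and put
\[
W_\sigma(y,v)=\prod_\zeta\Big(1+\frac v{|y-\Im\zeta|}\Big).
\]
If $\Im z=y$, then moving $z$ a distance at most $v$ multiplies the modulus of each coefficient by at most $W_\sigma(y,v)$. Since $\log(1+\xi)\le\sqrt\xi$, the mean of $\log W_\sigma(y,v)$ over $y\in[\rho,2\rho]$ is $O(K\sqrt{v/\rho})$. Summing a geometric series, we can fix $y\in[\rho,2\rho]$ with
\begin{equation}\label{goodline}
W_1(y,\rho)\prod_{\sigma=1,2,4,\dots,\sigma_*}W_\sigma(y,N\sigma)\le e^{O(K)}.
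\end{equation}

\medskip\noindent
\emph{Step 3: the first operator.}
Normalize $\cL_1$ so that the maximum of $|\cL_1|$ on $|z|\le2L$ is $1$. Let $\Lambda$ be the segment $[iy,3\rho+iy]$. The coefficient attaining the maximum has at most $BK$ zeros, so for $z\in\Lambda$,
\begin{equation}\label{low}
|\cL_1|(z)\ge(3L/\rho)^{-BK}\,W_1(y,\rho)^{-1}\ge e^{-B\epsilon L-O(K)}.
\end{equation}
Truncate the Laurent series of $f(z),\dots,f(z+r)$ after $z^{-m}$, where now $m=\lceil3K\rceil$. This gives
\[
\cL_1f(z)=(L/z)^mH(z)+O(e^{-L})\qquad(\sqrt L\le|z|\le2L),
\]
where $H$ is a polynomial of degree $O(K)$. As $\cL_1$ is a relation, \eqref{near} gives $\cL_1f(n)=O(e^{-L})$ at the integers $n\in[L,2L]$. So $|H(n)|\le e^{-L+O(K)}$ at these points. Apply Lagrange interpolation at $O(K)$ of them, in an arithmetic progression with step $\gg L/K$. The Lagrange basis polynomials are bounded by $e^{O(K)}$ on $|z|\le2L$, so $|H|\le e^{-L+O(K)}$ on this disc. Hence $|\cL_1f|\le e^{-L+3\epsilon L+O(K)}$ on $\Lambda$. By \eqref{low} and the choice of $\epsilon$,
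\begin{equation}\label{start}
|\cL_1f|\le e^{-3L/4+O(K)}\,|\cL_1|\quad\hbox{on }\Lambda.
\end{equation}

\medskip\noindent
\emph{Step 4: moving along the chain.}
Suppose that $\Im z=y$ and that $|\cL_\sigma f|\le\delta|\cL_\sigma|$ at the points $z+j\sigma$, $0\le j\le N$. Let $\cU\cL_\sigma$ be the next operator in \eqref{chain}, and let $W=W_\sigma(y,N\sigma)$. By Lemma \ref{gauss},
\[
|\cU\cL_\sigma f(z)|\le(N+1)W\delta\,|\cU|(z)\,|\cL_\sigma|(z)\le(2W)^{O(1)}\,\delta\,|\cU\cL_\sigma|(z).
\]
So the estimate passes to the next operator, on a segment which is shorter by $N\sigma$. There are $O(\log L)$ steps. By \eqref{goodline} they lose a total factor $e^{O(K)}$, and they shorten $\Lambda$ by less than $2\rho$. Starting from \eqref{start}, we conclude that $|\cM f|\le e^{-L/2}|\cM|$ on $[iy,\rho+iy]$. This contradicts Lemma \ref{zero}. \qed

\section{Proof of Theorem B}

To bound $\Delta(t)$ from below, it suffices to find an integer combination of lengths which has small coefficients and whose value is a moderate fraction of $1/t$. The box principle gives combinations which are small enough, and the difficulty is to stop them from being too small. For a fixed number of lengths this is a question about Diophantine approximation on curves, of the kind settled by Sprind\v zuk \cite{sprindzuk} and Kleinbock and Margulis \cite{km}. We need about $L^2$ lengths with coefficients of size only $e^{O(L)}$, so we give a direct argument which is uniform in the dimension.

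For an analytic function $F$, we write
\[
F_n(\lambda)=\frac{F^{(n)}(\lambda)}{n!},\qquad[F]_{\lambda,\rho}=\sup_{n\ge0}|F_n(\lambda)|\rho^n.
\]
Thus $|F|\le2[F]_{\lambda,\rho}$ within distance $\rho/2$ of $\lambda$. In this section $I$ is a fixed compact interval, $L$ is a large integer, $|\cdot|$ is the Euclidean norm and $|\cdot|_1$ is the $\ell^1$ norm.

\begin{prop}\label{window}
Let $3\le M\le L^2$ and let $\Gamma:\R\to\R^M$ be a polynomial map of degree less than $L^4$. Suppose that for all $\lambda\in I$:
\begin{enumerate}
\item each coordinate $F$ of $\Gamma$ satisfies $[F]_{\lambda,1/L}\le e^{ML}$; and
\item $[a\cdot\Gamma]_{\lambda,L^{-122}}\ge1$ for all non-zero $a\in\Z^M$ with $|a|_1\le e^{3L}$.
\end{enumerate}
Then for all $\lambda\in I$ outside a set of measure $O(L^{-6})$, there is $a\in\Z^M$ with
\[
|a|_1\le e^{14L}\quad\hbox{and}\quad1\le|a\cdot\Gamma(\lambda)|\le2.
\]
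\end{prop}

\subsection{Polynomial curves at typical points}

The following lemma is a real analogue of the Dwork--Robba bounds at a generic point \cite{dr}.

\begin{lemma}\label{generic}
Let $G:\R\to\R^r$ be a polynomial map of degree less than $D$ with linearly independent coordinates, and let $\varrho>0$. Put $c_n=G_n(\lambda)\varrho^n$. Let $\pi_i$ be the orthogonal projection onto $\{c_0,\dots,c_{i-1}\}^\perp$, and let $d_i=|\pi_ic_i|$. Then for $\lambda$ outside a set of measure at most $8D^6\varrho$,
\[
d_i>0\quad\hbox{and}\quad|\pi_ic_n|\le d_i\qquad(0\le i<r,\ n\ge0).
\]
\end{lemma}

\begin{proof}
By rescaling we can take $\varrho=1$. If $P$ is a scalar polynomial of degree at most $m$, then $|P'|>|P|/2$ only within distance $2m$ of a root, and so on a set of measure at most $4m^2$. Let $\omega$ be a vector polynomial of degree at most $m$. At a point where $|\omega'|>|\omega|/2$, symmetry shows that at least half of the unit vectors $u$ satisfy $|u\cdot\omega'|>|u\cdot\omega|/2$. By Fubini's theorem such points have measure at most $8m^2$.

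Apply this to $\omega_{i,n}=c_0\wedge\dots\wedge c_{i-1}\wedge c_n$ for $i<r$ and $i\le n<D$. There are at most $D^2$ of these, each of degree less than $D^2$. So outside a set of measure $8D^6$ we have $|\omega'_{i,n}|\le|\omega_{i,n}|/2$ for all $i<r$ and $n\ge i$. We also discard the finitely many zeros of the Wronskian $\omega_{r-1,r-1}$, so that all $d_i>0$.

Put $x_{i,n}=|\pi_ic_n|/d_i=|\omega_{i,n}|/|\omega_{i,i}|$. For $n\ge i$ we have
\[
\omega'_{i,n}=(n+1)\omega_{i,n+1}+i\,c_0\wedge\dots\wedge c_{i-2}\wedge c_i\wedge c_n,
\]
where the last term is absent for $i=0$. Taking $n=i$ gives $x_{i,i+1}\le1/(2i+2)$. Also
\[
|\pi_{i-1}c_i\wedge\pi_{i-1}c_n|\le|\pi_{i-1}c_i|\,|\pi_ic_n|+|\pi_ic_i|\,|\pi_{i-1}c_n|.
\]
Therefore
\[
(n+1)x_{i,n+1}\le\tfrac12x_{i,n}+i\,(x_{i-1,i}\,x_{i,n}+x_{i-1,n})\le x_{i,n}+i\,x_{i-1,n}.
\]
Since $x_{i,i}=1$ and $x_{i,n}=0$ for $n<i$, induction on $n$ gives $x_{i,n}\le1$.
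\end{proof}

We record what this means for a combination $y\cdot G$ at such a point $\lambda$. The vectors $e_i=\pi_ic_i/d_i$ are an orthonormal basis, $|e_i\cdot c_n|\le d_i$, and $d_{i+1}\le|\pi_ic_{i+1}|\le d_i$. Put $d_i=0$ and $e_i=0$ for $i\ge r$, and let $m_j(y)=\max_{i<j}|y\cdot c_i|$. Since $|y\cdot e_i|d_i\le|y\cdot c_i|+\sum_{l<i}|y\cdot e_l|d_l$, we obtain
\begin{equation}\label{triangular}
\sum_{i<j}|y\cdot e_i|\,d_i\le2^jm_j(y),\qquad[y\cdot G]_{\lambda,\varrho}\le2^jm_j(y)+|y|\,d_j.
\end{equation}

\subsection{Lowering the order of vanishing}

We use the box principle in the following form. If $3\le j\le L^3$ and the coordinates of $\xi\in\R^j$ have modulus at most $2e^{jL}$, then
\begin{equation}\label{box}
|y\cdot\xi|<1\quad\hbox{for some non-zero }y\in\Z^j\hbox{ with }|y|_1\le e^{3L}.
\end{equation}
This follows by comparing the values of $y\cdot\xi$ at the integer points of $[0,e^{2L}]^j$.

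\begin{definition}
A point $\lambda\in I$ has \emph{type} $(H,K,Y)$ if there are $F=a\cdot\Gamma$, with $a\in\Z^M$ and $|a|_1\le H$, and $0<\rho\le1/(KL)$, such that
\[
|F(\lambda)|<1,\qquad[F]_{\lambda,\rho}=1,\qquad[F]_{\lambda,K\rho}\le Y.
\]
\end{definition}

One can think of $\log Y/\log K$ as a bound for the order of vanishing of $F$ at the scale $\rho$. The next lemma divides it by about $L/\log L$. The idea is to pool the combinations belonging to neighbouring points and to apply the box principle to a few of them.

\begin{lemma}\label{step}
Let $3\le j\le L^3$ be an integer, $1\le H\le e^{9L}$ and $1\le K\le L^{90}$. Outside a set of measure $O(L^{-13})$, every point of type $(H,L^{40}K,e^{jL})$ has type $(e^{3L}H,K,L^{100j})$.
\end{lemma}

\begin{proof}
For each point $\lambda$ of the first type, choose $F^\lambda$ and $\rho$ as in the definition. The supremum defining $[F^\lambda]_{\lambda,\rho}$ is attained at some $n\ge1$, so hypothesis 1 gives $1\le He^{ML}L\rho$. Hence the points fall into $O(L^3)$ classes, in each of which $\rho_0/2<\rho\le\rho_0$ for a fixed $\rho_0$ with $L^{40}K\rho_0\le2/L$.

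Fix a class. Divide $I$ into $O(1/(L^{40}K\rho_0))$ intervals $J$ of length at most $L^{40}K\rho_0/4$. For the points $\lambda\in J$ of this class we have $|F^\lambda|\le2e^{jL}$ on all of $J$. Among these finitely many polynomials, choose a basis of their span whose determinant has the largest modulus. Let $G:\R\to\R^r$ have this basis as its coordinates. Then $r\le L^2$, and by Cramer's rule each $F^\lambda$ equals $y\cdot G$ with $y\in[-1,1]^r$.

Apply Lemma \ref{generic} with $D=L^4$ and $\varrho=K\rho_0$. Summed over all $J$ and all classes, the exceptional sets have measure $O(L^{3+24-40})$. Let $\lambda\in J$ be a point of the class which is not exceptional. There are two cases.

\medskip\noindent
\emph{Case 1: $d_j<r(2K)^j$.}
For $F^\lambda=y\cdot G$ we have $m_j(y)\le(2K)^j$. By \eqref{triangular},
\[
[F^\lambda]_{\lambda,K\rho}\le(4K)^j+r^{3/2}(2K)^j\le L^{100j},
\]
so $F^\lambda$ and $\rho$ already give the required type.

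\medskip\noindent
\emph{Case 2: $d_j\ge r(2K)^j$.}
Then $j<r$. Let $P$ be the $j\times r$ matrix with rows $e_0,\dots,e_{j-1}$. Choose $j$ columns forming a submatrix $P_0$ whose determinant has the largest modulus. The entries of $P_0^{-1}P$ lie in $[-1,1]$ and the rows of $P$ are orthonormal, so $P_0^{-1}$ has norm at most $r$. By \eqref{box} there is a non-zero integer vector $y$, supported on these columns, such that $|y|_1\le e^{3L}$ and $F=y\cdot G$ satisfies $|F(\lambda)|<1$. Note that $F=a\cdot\Gamma$ with $|a|_1\le e^{3L}H$. By \eqref{triangular},
\[
d_j\le|y|\,d_j\le r|Py|\,d_j\le r2^jm_j(y).
\]
It follows that
\[
m_j(y)\ge K^j\qquad\hbox{and}\qquad[F]_{\lambda,\varrho}\le(r+1)2^j\max_{i<j}|F_i(\lambda)|\varrho^i.
\]
The first inequality gives $[F]_{\lambda,\rho_0}\ge1$, so $[F]_{\lambda,\rho'}=1$ for some $\rho'\le\rho_0$. The second inequality remains true when $\varrho$ is decreased to $K\rho'$. Hence $[F]_{\lambda,K\rho'}\le(r+1)(2K)^j\le L^{100j}$.
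\end{proof}

\begin{proof}[Proof of Proposition \ref{window}]
By \eqref{box} with $j=M$ and the two hypotheses, every $\lambda\in I$ has type $(e^{3L},2L^{120},e^{2L^3})$. We apply Lemma \ref{step} three times, with $j=2L^2$, then $j=O(L\log L)$, and then $j=O((\log L)^2)$. Outside a set of measure $O(L^{-13})$, every point therefore has type $(e^{12L},2,e^{\sqrt L})$.

Let $\lambda$ be such a point, with its $F$ and $\rho$, and choose $n\ge1$ with $|F_n(\lambda)|\rho^n=1$. Then $2^n\le e^{\sqrt L}$, so $n\le2\sqrt L$. On $J=[\lambda-\rho/L,\lambda+\rho/L]$ we have $|F|\le2$ and
\[
|F_n|\rho^n\ge1-\sum_{l>n}\binom lnL^{n-l}=2-(1-1/L)^{-n-1}\ge\tfrac12.
\]
Suppose that the subset of $J$ where $|F|\le e^{-L}$ has measure $m>0$. It contains $n+1$ points at mutual distances at least $m/n$. The divided difference of $F$ at these points is a value of $F_n$ on $J$, so $\rho^{-n}/2\le(n+1)e^{-L}(n/m)^n$. Hence $m\le4n\rho e^{-L/n}\le L^{-6}|J|$.

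At every other point of $J$, multiplying $F$ by an integer at most $e^L+1$ gives a value of modulus in $[1,2]$, as required. We finish by covering the points of our type by such intervals $J$ with bounded overlap.
\end{proof}

\subsection{Application to saddle connections}

We need quadratically many saddle connections with well separated directions. The argument is a standard one.

\begin{lemma}\label{separated}
There is $0<c\le1$ such that, for large $L$, there are at least $cL^2$ saddle connections of length at most $L$ whose directions in the plane lie in $[\pi/8,3\pi/8]$ and are $L^{-2}$-separated.
\end{lemma}

\begin{proof}
Growing discs about the singularities shows that every surface with the same area as $X$ has a saddle connection of length at most some constant $C_0$. Given a direction $\theta$, apply this after contracting that direction, and expanding the perpendicular one, by the factor $L/C_0$. We obtain $s\in\cS$ with $\ell(s)\le L$ whose direction is within $O(1/(L\ell(s)))$ of $\theta$.

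By Lemma \ref{facts}(1), the saddle connections with $\ell(s)\le\epsilon L$ account for a set of $\theta$ of measure $O(\epsilon)$. Fixing a small $\epsilon$, we see that half of $[\pi/6,\pi/3]$ lies within $O(L^{-2})$ of directions of saddle connections of length at most $L$. A maximal $L^{-2}$-separated set of these directions will do.
\end{proof}

Let $X_\lambda={\rm diag}(1,\sqrt\lambda)X$. For $\lambda=e^{-4\tau}$ this is a rescaled copy of $g_\tau X$. The hypothesis of Proposition \ref{reduction}(2) is unaffected by rescaling. So it suffices to verify it for $X_\lambda$, for almost every $\lambda$ in $I=[\lambda_0,1.1\lambda_0]$, where $\lambda_0>0$ is arbitrary.

For a large integer $n$, put
\[
T=2^n,\qquad L=\lceil Cn^{1/3}\rceil,\qquad M=\lfloor cL^2\rfloor,
\]
where $C$ is chosen so that $ML\ge2n$. Take $M$ saddle connections from Lemma \ref{separated}. One with holonomy $v=(v_1,v_2)$ has length $\ell_v(\lambda)=(v_1^2+\lambda v_2^2)^{1/2}$ on $X_\lambda$. For $F=\sum_va_v\ell_v$ we have
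\[
F_i(\lambda)=\binom{1/2}i\sum_va_v\ell_v(\lambda)\,\xi_v^i,\qquad\hbox{where }\ \xi_v=\frac{v_2^2}{v_1^2+\lambda v_2^2}.
\]
For $\lambda\in I$ the numbers $\xi_v$ are bounded and $\gg L^{-2}$ apart. Also $\ell_v(\lambda)\gg1$ and $|\binom{1/2}i|\ge4^{-i}$. Let $a\in\Z^M$ have $a_v\ne0$. Combining the sums above by means of the coefficients of $\prod_{v'\ne v}(\xi-\xi_{v'})$ isolates the term $v$, and gives
\begin{equation}\label{vandermonde}
\max_{i<M}|F_i(\lambda)|\ge L^{-3M}.
\end{equation}

Let the coordinates of $\Gamma$ be the Taylor polynomials of degree $L^4-1$, at $\lambda_0$, of the functions $10T\ell_v$. These functions are analytic and $O(TL)$ on $|\lambda-\lambda_0|<\lambda_0$. So the error is at most $e^{-L^4/2}$ on the complex disc $|\lambda-\lambda_0|\le\lambda_0/2$. Hypothesis 1 of Proposition \ref{window} follows from Cauchy's estimate. Hypothesis 2 follows from \eqref{vandermonde}, since $M\log L=o(n)$ and so $TL^{-125M}\to\infty$.

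The exceptional set has measure $O(L^{-6})=O(n^{-2})$. By the Borel--Cantelli lemma, almost every $\lambda\in I$ is exceptional for only finitely many $n$. For such $\lambda$ and large $n$, there is $a\in\Z^M$ with $|a|_1\le e^{14L}$ and
\[
0.09\le\Big|t\sum_va_v\ell_v(\lambda)\Big|\le0.41\qquad\hbox{for all }t\in[T,2T].
\]
Hence $\|t\ell_v(\lambda)\|\ge0.09\,e^{-14L}$ for some $v$. Since $\ell_v(\lambda)=O(L)$, we conclude that
\[
\Delta_{X_\lambda}(t)\ge e^{-O(L)}=\exp\big(-O((\log t)^{1/3})\big).
\]
Theorem B now follows from Proposition \ref{reduction}. \qed

\section{Proof of Theorem C}

By \eqref{length}, the length of the circle is a piecewise linear function of the radius. We will find an interval on which it is too close to linear to follow the exponential.

Let $L=(4/h)\log R$, and let $n(L)$ be the number of distinct lengths at most $L$ among the segments in $\cS\cup\cS_x$. By Dirichlet's theorem there is an integer $t$ with
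\[
4\le t\le4\lceil R^2\rceil^{n(L)}\qquad\hbox{and}\qquad\|t\ell(s)\|\le4R^{-2}\ \hbox{ whenever }\ell(s)\le L.
\]
Consider the $p\in\cP(x)$ with $\ell(p)\le R+1$. Each has $O(R)$ segments. If all of them have length at most $L$, then $\|t\ell(p)\|=O(1/R)<1/4$.

The remaining $p$ are rare. By \eqref{count}, the number of geodesics of length at most $u$ from $x$, or from a singularity, to a singularity is $O(e^{hu})$. Cutting $p$ at a segment $s$, we see that the number which contain $s$ is $O(Re^{h(R-\ell(s))})$. So the number which contain a segment longer than $L$ is
\[
O\Big(Re^{hR}\sum_{\ell(s)>L}e^{-h\ell(s)}\Big)=O\big(Re^{hR}e^{-hL/2}\big)=O\big(e^{hR}/R\big).
\]

At least $t/2$ of the intervals $[(m+\frac14)/t,(m+\frac34)/t]$, $m\in\Z$, lie in $[R,R+1]$. Therefore one of them contains $\ell(p)$ for only $O(e^{hR}/(Rt))$ geodesics $p$. Write it as $[u-\delta,u+\delta]$, where $\delta=1/(4t)$. By \eqref{length},
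\[
\ell(\cC(x,u+\delta))-2\ell(\cC(x,u))+\ell(\cC(x,u-\delta))=O\big(e^{hR}/(Rt^2)\big).
\]
The corresponding second difference of $C(x)e^{hu}$ is at least $C(x)h^2\delta^2e^{hR}$. For large $R$, it follows that $|E|\gg t^{-2}$ at one of the three points. Thus
\[
\max_{R\le u\le R+1}|E(u)|\ge\exp\big(-O(n(L)\log R)\big).
\]

By Lemma \ref{facts}(1) we have $n(L)=O(L^2)$, which proves the first claim. If $X$ is tiled by unit squares and $x\in\Sigma$, then the square of each length is a sum of two integer squares. Landau's theorem says that there are $O(N/\sqrt{\log N})$ such integers up to $N$. So $n(L)=O(L^2/\sqrt{\log L})$, which proves the second claim. \qed

\section{Closing remarks and questions}

\begin{enumerate}
\item For an individual surface there is a gap between Theorems A and C. Does every surface have error rate $\exp(-(\log R)^{3-\epsilon})$ for every $\epsilon>0$? We do not know this even for square-tiled surfaces, and we have no explicit example with the rate in Theorem B.
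\item The proof of Theorem A is by contradiction, and we have not estimated how its constants depend on $\beta$.
\item Theorem C concerns the length of the circle. We have not proved matching lower bounds for the convergence of $\mu_R$ or for $\pi(R)$.
\end{enumerate}

\end{document}
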